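\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem*{TheoOne}{Theorem \ref{TheoAS}}
\newtheorem*{TheoTwo}{Theorem \ref{TheoAR}, part (4)}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\rep}{{\rm rep}}
\newcommand{\rrep}{\overline{\rm rep}}
\newcommand{\mmod}{{\rm mod}\,}
\newcommand{\Mod}{{\rm Mod}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Linear equations and almost split sequences]{Linear equations and almost split sequences of locally finite dimensional modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a Hom-finite category over a field. Paquette proved that an almost split sequence of locally finite dimensional $\A$-modules has a finitely presented last term and a finitely co-presented first term. We deduce this in a few lines from the fact that an inconsistent system of linear equations has an inconsistent finite subsystem. The proof works over any field and needs only a one-sided almost split morphism. The same fact gives Paquette's results on irreducible morphisms. Finally, we shorten the proof of his theorem on the linear Auslander-Reiten components of a strongly locally finite quiver.
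\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a small $k$-category $\A$ with finite dimensional morphism spaces. A \emph{module} is a $k$-linear covariant functor from $\A$ to vector spaces. It is \emph{locally finite dimensional} if its values are finite dimensional. We write $\Mod\A$ for the category of all modules and $\mmod\A$ for the full subcategory of the locally finite dimensional ones. This covers the setting of Paquette's paper \cite{Pa3}, where $k$ is algebraically closed and $\A$ is a spectroid. Our main purpose is to give an elementary proof of the following result, whose last assertion is \cite[Theorem 4.1]{Pa3}.

\begin{TheoOne}
In $\mmod\A$, the target of a right almost split morphism is finitely presented, and the source of a left almost split morphism is finitely co-presented. In particular, every almost split sequence $0\to L\to M\to N\to 0$ in $\mmod\A$ has $N$ finitely presented and $L$ finitely co-presented.
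\end{TheoOne}

The assertion on sequences was first obtained in \cite{Pa1}, for bound quivers with countably many vertices. The general proof in \cite{Pa3} goes through irreducible morphisms. It establishes finite generation and then finite presentation, each time by passing to an inverse limit under a Mittag-Leffler condition, and the second step uses that both morphisms of the sequence are irreducible. For right almost split morphisms in the category of all modules, finite presentation of the target is a theorem of \v{S}aroch \cite{Sa}. His set-theoretic proof tests the morphism against large modules, which are not available in $\mmod\A$.

\medskip

Our proof takes one step. A right inverse of $g:M\to N$ is a solution of a system of linear equations over $k$. If there is none, then finitely many equations are already contradictory. They involve finitely many generators and relations of $N$, and these define a finitely presented module $X$ with a morphism $X\to N$ that does not factor through $g$. When $g$ is right almost split, this makes $N$ a direct summand of $X$.

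The idea behind this is the classical one of algebraic compactness; see Warfield \cite{Wa}. For an epimorphism $g$, the existence of $X$ says that pure exact sequences in $\mmod\A$ split, which also follows from the known pure-injectivity of dual modules. Playing purity against the almost split property is a known device as well; see \cite[Corollary 4.5]{Sa}. We claim neither idea. Our point is that the theorem needs only the compactness of scalar linear equations, so that no limits, irreducible morphisms or theory of purity have to enter. The whole proof consists of Lemmas \ref{LemmaEq} and \ref{LemmaTest} and Section 3.

\medskip

In Section 4, the same module $X$ yields all of \cite[Propositions 3.1 and 3.3]{Pa3} on irreducible morphisms. In Section 5, we turn to the other theorem of that paper, \cite[Theorem 5.11]{Pa3}. It describes the Auslander-Reiten quiver of the category $\rep(Q)$ of locally finite dimensional representations of a connected, infinite, strongly locally finite quiver $Q$, for $k$ algebraically closed. Its first three parts concern the components in a subcategory $\rrep(Q)$. They are earlier results from \cite{Pa2}, which we quote just as \cite{Pa3} does. The part established in \cite{Pa3} is the following, and we prove it in full.

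\begin{TheoTwo}
The Auslander-Reiten components of $\rep(Q)$ outside $\rrep(Q)$ are linear quivers. There are none precisely when $Q$ is a star quiver.
\end{TheoTwo}

Here we keep the outline of \cite{Pa3} and simplify its steps. One application of the snake lemma replaces the case analysis for two arrows with a common end. A dimension count replaces the induction on composites of irreducible morphisms. The constant representation replaces the study of infinite walks.

\section{Basic facts and linear equations}

For an object $a$ of $\A$, put $P_a=\Hom_\A(a,-)$. Every module $N$ is the cokernel of a morphism $\bigoplus_{r\in R}P_{b_r}\to\bigoplus_{i\in I}P_{a_i}$. In other words, $N$ has generators $n_i\in N(a_i)$, $i\in I$, and defining relations $\sum_i\alpha_{ri}n_i=0$, $r\in R$, where $\alpha_{ri}:a_i\to b_r$ and each sum is finite. By Yoneda's lemma, a morphism $N\to M$ amounts to a family of elements $m_i\in M(a_i)$ satisfying the same relations.

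The module $N$ is \emph{finitely generated} if $I$ can be chosen finite, and \emph{finitely presented} if both $I$ and $R$ can. Such modules lie in $\mmod\A$, because the $P_a$ do. The quotient of a finitely presented module by a finitely generated submodule is finitely presented. In particular, so is any direct summand. Applying $\Hom_k(-,k)$ at each object gives a duality $D:\mmod\A\to\mmod\A^{\rm op}$. A module $L\in\mmod\A$ is \emph{finitely co-generated} or \emph{finitely co-presented} when $DL$ is finitely generated or finitely presented, respectively.

\medskip

We start with a standard fact of linear algebra.

\begin{Lemma}\label{LemmaEq}
Consider a system of linear equations over $k$, each involving finitely many unknowns. If it has no solution, then some finite subsystem has no solution.
\end{Lemma}

\begin{proof}
Write the equations as $\ell_j=0$, with $\ell_j$ in the vector space whose basis consists of $1$ and the unknowns. A solution is a linear form on this space that sends $1$ to $1$ and kills every $\ell_j$. Hence there is no solution if and only if $1$ is a linear combination of the $\ell_j$. Such a combination involves finitely many of them.
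\end{proof}

\begin{Lemma}\label{LemmaTest}
Let $g:M\to N$ be a morphism in $\mmod\A$ which is not a retraction. There is a morphism $u:X\to N$, with $X$ finitely presented, that does not factor through $g$.
\end{Lemma}

\begin{proof}
Present $N$ as above. A right inverse of $g$ amounts to a family of elements $m_i\in M(a_i)$ such that
$$g(m_i)=n_i\quad(i\in I),\qquad\qquad \textstyle\sum_i\alpha_{ri}m_i=0\quad(r\in R).$$
Choose bases of the values of $M$ and $N$. These spaces are finite dimensional, so each condition becomes a finite set of linear equations in finitely many coordinates of the $m_i$. The system has no solution. By Lemma \ref{LemmaEq}, there are finite sets $I'\subseteq I$ and $R'\subseteq R$ whose conditions cannot be satisfied simultaneously. Enlarge $I'$ to contain the finitely many indices that occur in the relations of $R'$.

Let $X$ be the module with generators $x_i\in X(a_i)$, $i\in I'$, and relations $\sum_i\alpha_{ri}x_i=0$, $r\in R'$. Define $u$ by $u(x_i)=n_i$. If $u=gw$ for some $w:X\to M$, then the elements $m_i=w(x_i)$ satisfy the conditions indexed by $I'$ and $R'$, which is impossible.
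\end{proof}

The hypothesis that $M$ is locally finite dimensional cannot be dropped.

\begin{Exam}
Let $\A$ be the path category of $\cdots\to3\to2\to1$, and let $N$ have $k$ at each vertex and the identity on each arrow. Then $N$ is the union of submodules $P_1\subset P_2\subset\cdots$. A morphism from a finitely presented module to $N$ lands in some $P_i$, so it factors through $g:\bigoplus_iP_i\to N$. But $g$ is not a retraction, since $\Hom(N,P_i)=0$ for all $i$.
\end{Exam}

\section{Almost split sequences}

A morphism $g:M\to N$ in $\mmod\A$ is \emph{right almost split} if it is not a retraction and every non-retraction $X\to N$ in $\mmod\A$ factors through it. \emph{Left almost split} morphisms are defined dually. A short exact sequence is \emph{almost split} if its monomorphism is left almost split and its epimorphism is right almost split.

\begin{Theo}\label{TheoAS}
In $\mmod\A$, the target of a right almost split morphism is finitely presented, and the source of a left almost split morphism is finitely co-presented. In particular, every almost split sequence $0\to L\to M\to N\to 0$ in $\mmod\A$ has $N$ finitely presented and $L$ finitely co-presented.
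\end{Theo}

\begin{proof}
Let $g:M\to N$ be right almost split, and take $u:X\to N$ from Lemma \ref{LemmaTest}. Since $X\in\mmod\A$ and $u$ does not factor through $g$, the morphism $u$ is a retraction. Thus $N$ is a direct summand of $X$, and so is finitely presented. If $f:L\to M$ is left almost split, then $Df:DM\to DL$ is right almost split in $\mmod\A^{\rm op}$, so $DL$ is finitely presented.
\end{proof}

\section{Irreducible morphisms}

A morphism $f$ is \emph{irreducible} if it is not a section or a retraction, and $f=vu$ forces $u$ to be a section or $v$ a retraction. Factoring through the image shows that such a morphism is a monomorphism or an epimorphism.

One case of the proposition below concerns quivers, and we prepare it first. A quiver $Q$ is \emph{strongly locally finite} if each vertex lies on finitely many arrows and there are finitely many paths between any two vertices. It then has no oriented cycles, its path category $kQ$ is Hom-finite, and we put $\rep(Q)=\mmod kQ$. We call $y$ a \emph{successor} of $x$, and $x$ a \emph{predecessor} of $y$, if there is a possibly trivial path from $x$ to $y$. For a representation $M$, the arrows ending in a vertex $x$ give a map
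$$\iota^M_x:\ \textstyle\bigoplus_{\alpha:y\to x}M(y)\longrightarrow M(x).$$
For $M=P_a$, this map is injective, and it is bijective unless $x=a$.

\begin{Lemma}\label{LemmaImage}
Let $Q$ be strongly locally finite and let $v:L\to X$ be a morphism in $\rep(Q)$. If $X$ is finitely presented and $L$ is a finite direct sum of indecomposables, then $v(L)$ is finitely generated.
\end{Lemma}

\begin{proof}
We may take $L$ indecomposable. Write $X=P/W$, with $P=P_{a_1}\oplus\cdots\oplus P_{a_n}$ and $W$ finitely generated, and write $v(L)=Y/W$ with $Y\subseteq P$.

We recall why $Y$ is a direct sum of modules $P_a$. Each $\iota^Y_x$ is injective, being a restriction of $\iota^P_x$. Choose a complement $T_x$ of its image in $Y(x)$, and consider the natural morphism $\bigoplus_aP_a\otimes T_a\to Y$. The value of either side at $x$ is the direct sum of $T_x$ and of its values at the tails of the arrows ending in $x$. Both sides vanish outside the successors of the $a_i$. So the morphism is bijective at every $x$, by induction on the greatest length of a path from an $a_i$ to $x$.

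If this direct sum is finite, then $v(L)$ is finitely generated. Otherwise, as $W$ lies in a finite subsum, some $P_a$ is a quotient of $Y/W$ and hence of $L$. Then $L\cong P_a$, and again $v(L)$ is finitely generated.
\end{proof}

\begin{Prop}[Paquette]\label{PropIrr}
Let $0\to L\stackrel{f}{\to}M\stackrel{g}{\to}N\to0$ be exact in $\mmod\A$, with $f$ irreducible. Then $N$ is finitely generated. It is finitely presented in each of the following cases.
\begin{enumerate}[$(1)$]
\item The module $L$ is finitely generated.
\item The morphism $g$ is irreducible.
\item We have $\A=kQ$ with $Q$ strongly locally finite, and $L$ is a finite direct sum of indecomposables.
\end{enumerate}
\end{Prop}

\begin{proof}
View $f$ as an inclusion. As $g$ is not a retraction, we may take $u:X\to N$ from Lemma \ref{LemmaTest}. Following \cite[Proposition 2.7]{AR}, form the pullback sequence $0\to L\to E\to X\to0$ along $u$. It does not split, since $u$ does not factor through $g$. Now $f$ is the composite $L\to E\to M$, so $E\to M$ is a retraction. Hence $g=uv$ for some $v:M\to X$. In particular, $u$ is an epimorphism and $N$ is finitely generated.

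The morphisms $v$ and $u$ induce $N=M/L\to X/v(L)\to N$, with composite $1_N$. So $N$ is finitely presented as soon as $v(L)$ is finitely generated. This settles $(1)$, and also $(3)$ by Lemma \ref{LemmaImage}.

For $(2)$, choose a non-zero element $m$ of $L$; there is one because $f$ is not a section. Then $g$ factors as $M\to X/\langle v(m)\rangle\to N$. The first morphism kills $m$, so it is not a section. Hence the second is a retraction, and its source is finitely presented.
\end{proof}

Applying $D$ gives the corresponding statement on the kernel of an irreducible epimorphism, which is \cite[Proposition 3.3]{Pa3}.

\section{The category $\rep(Q)$}

From now on, $k$ is algebraically closed and $Q$ is connected, infinite and strongly locally finite. ``Almost all'' means all but finitely many. Let $\rep^+(Q)$ and $\rep^-(Q)$ consist of the finitely presented and the finitely co-presented representations. Following \cite{Pa2}, we say that $M\in\rep(Q)$ lies in $\rrep(Q)$ if it has a subrepresentation $L\in\rep^+(Q)$ with $M/L\in\rep^-(Q)$, such that only finitely many arrows are non-zero on $M$ and zero on $L\oplus M/L$. This condition is self-dual, and it holds when $M$ is finite dimensional. We use the following facts.

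\begin{enumerate}[(a)]
\item An indecomposable object of $\rep(Q)$ has a local endomorphism algebra, and its non-invertible endomorphisms are nilpotent at every vertex. This is the pointwise Fitting lemma \cite[Section 3]{GR}.
\item Both $\rep^+(Q)$ and $\rep^-(Q)$ contain the finite dimensional representations and are closed under kernels, cokernels and extensions in $\rep(Q)$; see \cite[Section 1]{BLP}.
\item An object of $\rep^+(Q)$ is supported on the successors of a finite set of vertices, and an object of $\rep^-(Q)$ on the predecessors of a finite set. Such a set of successors meets such a set of predecessors in finitely many vertices, as there are finitely many paths between two vertices.
\item An irreducible morphism between finite direct sums of indecomposables has its kernel in $\rep^-(Q)$ and its cokernel in $\rep^+(Q)$, by Proposition \ref{PropIrr}(3) and its dual.
\end{enumerate}

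The next lemma is contained in \cite{Pa2}. We include a direct proof.

\begin{Lemma}\label{LemmaExt}
If $0\to U\to M\to V\to0$ is exact with $U\in\rep^-(Q)$ and $V\in\rep^+(Q)$, then $M\in\rrep(Q)$.
\end{Lemma}

\begin{proof}
Let $\Omega$ be the set of successors of a finite set, chosen to contain the support of $V$. Let $M_\Omega$ and $U_\Omega$ be the subrepresentations that agree with $M$ and $U$ on $\Omega$ and vanish elsewhere. By (c), $U_\Omega$ is finite dimensional. Since $M_\Omega/U_\Omega\cong V$ and $M/M_\Omega\cong U/U_\Omega$, fact (b) gives $M_\Omega\in\rep^+(Q)$ and $M/M_\Omega\in\rep^-(Q)$. An arrow $x\to y$ which is zero on these two but not on $M$ has $x\notin\Omega$ and $y\in\Omega$. Then $M(x)=U(x)$, so $U_\Omega(y)\ne0$. There are finitely many such arrows.
\end{proof}

Let $\rad$ be the radical of $\rep(Q)$. By (a), a morphism from an indecomposable is radical unless it is a section, and a morphism to an indecomposable is radical unless it is a retraction. An endomorphism of an indecomposable is a scalar plus a radical morphism, as one sees by subtracting an eigenvalue at one vertex. Thus the \emph{Auslander-Reiten quiver} $\Gamma$ of $\rep(Q)$ has one vertex for each isomorphism class of indecomposables, and $\dim_k\rad(L,M)/\rad^2(L,M)$ arrows from $L$ to $M$. The irreducible morphisms $L\to M$ are the elements of $\rad(L,M)$ outside $\rad^2(L,M)$. A \emph{linear quiver} is a connected subquiver of $\cdots\to\circ\to\circ\to\cdots$.

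\begin{Prop}\label{PropLinear}
A connected component of $\Gamma$ with no vertex in $\rrep(Q)$ is a linear quiver.
\end{Prop}

\begin{proof}
Suppose that two arrows of the component end in $M$. They give irreducible morphisms $f_1:L_1\to M$ and $f_2:L_2\to M$, where either $L_1\not\cong L_2$, or $L_1=L_2$ and $f_1,f_2$ are linearly independent modulo $\rad^2$. In both cases, $f_2-f_1a\notin\rad^2$ for every $a:L_2\to L_1$.

As in \cite{Ba}, the radical morphism $f=(f_1,f_2):L_1\oplus L_2\to M$ is irreducible. Indeed, let $f=vu$, where $v:Y\to M$ is not a retraction and so is radical. The restriction of $u$ to $L_1$ is a section, so we may write
$$Y=L_1\oplus Y',\qquad u=\begin{pmatrix}1&a\\0&b\end{pmatrix},\qquad v=(f_1,v').$$
Then $v'b=f_2-f_1a\notin\rad^2$. Hence $b$ is a section, and so is $u$.

Now the snake lemma gives an exact sequence
$$0\to\ker f_2\to\ker f\to L_1\to\coker f_2\to\coker f\to0.$$
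By (d) and (b), the image $U$ of $\ker f$ in $L_1$ lies in $\rep^-(Q)$, and $L_1/U$ lies in $\rep^+(Q)$. Lemma \ref{LemmaExt} yields $L_1\in\rrep(Q)$, a contradiction. So at most one arrow ends in each vertex of the component. Dually, at most one starts there.

It remains to exclude a cycle of irreducible morphisms $f_i:M_i\to M_{i+1}$, $1\le i\le n$, with $M_{n+1}=M_1$. Put $K=\bigoplus_i\ker f_i$ and $C=\bigoplus_i\coker f_i$. At each vertex $x$ of $Q$,
$$\dim K(x)-\dim C(x)=\textstyle\sum_i\big(\dim M_i(x)-\dim M_{i+1}(x)\big)=0.$$
So $K$ and $C$ have the same support, which is finite by (d) and (c). At a vertex $x$ outside it, the radical endomorphism $f_n\cdots f_1$ is bijective. It is also nilpotent there by (a), so $M_1(x)=0$. Thus $M_1$ is finite dimensional and lies in $\rrep(Q)$, a contradiction.
\end{proof}

We next decide when such components exist. A \emph{ray} is an infinite path $\circ\to\circ\to\cdots$, and a \emph{co-ray} is an infinite path $\cdots\to\circ\to\circ$. One calls $Q$ a \emph{star quiver} if it is obtained from a finite full convex subquiver by attaching, at their end points, finitely many pairwise disjoint rays and co-rays. We call a vertex \emph{ordinary} if exactly one arrow ends there and exactly one starts there.

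\begin{Lemma}\label{LemmaStar}
If almost all vertices of $Q$ are ordinary, then $Q$ is a star quiver.
\end{Lemma}

\begin{proof}
The convex hull of a finite set is finite, so there is a non-empty finite full convex subquiver $\Sigma$ outside which all vertices are ordinary. By convexity, each arrow leaving $\Sigma$ extends uniquely to a ray which never returns to $\Sigma$. Dually, each arrow entering $\Sigma$ extends to a co-ray. Outside $\Sigma$, these finitely many paths are disjoint and meet no other arrow. As $Q$ is connected, they make up the rest of $Q$. Adding to $\Sigma$ the nearest outside vertex of each path makes the points of attachment distinct.
\end{proof}

\begin{Prop}\label{PropStar}
All indecomposable objects of $\rep(Q)$ lie in $\rrep(Q)$ if and only if $Q$ is a star quiver.
\end{Prop}

\begin{proof}
Suppose that they all lie in $\rrep(Q)$. Since $\iota^{P_a}_x$ is bijective for $x\neq a$, passing to cokernels shows:
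\begin{equation}\tag{$*$}
\text{if $L\in\rep^+(Q)$, then $\iota^L_x$ is bijective for almost all $x$.}
\end{equation}
Let $T$ have $k$ at each vertex and the identity on each arrow. It is indecomposable, so it has a subrepresentation $L$ as in the definition of $\rrep(Q)$. The support $\Omega$ of $L$ is the set of successors of a finite set $A$, and $T/L$ is supported on its complement. The condition on arrows says that finitely many arrows enter $\Omega$ from outside. By $(*)$, almost every vertex of $\Omega$ is therefore the end of exactly one arrow of $Q$.

Call a vertex a \emph{fork} if at least two arrows start there, and suppose that $\Omega$ contains infinitely many forks. By local finiteness, we can build step by step a ray $x_0\to x_1\to\cdots$ in which every vertex has infinitely many forks among its successors. Infinitely many $x_i$ are forks, since otherwise a distant $x_i$ would have no fork among its successors. Let $E$ be the indecomposable representation with $k$ and identities along this ray, and with all other spaces and maps zero. It has a subrepresentation $E'\in\rep^+(Q)$ with $E/E'\in\rep^-(Q)$. By (c), $E'(x_i)=k$ for large $i$. When such an $x_i$ is a fork, some arrow $x_i\to z$ acts as zero, so $\iota^{E'}_z$ is not injective. This happens for infinitely many $z$, contrary to $(*)$.

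Thus $\Omega$ contains finitely many forks. It also contains finitely many sinks, because a path from $A$ to a sink is determined by its first vertex and its choices at the forks. So almost all vertices of $\Omega$ are ordinary. The dual argument, applied to $T/L$, gives the same for the complement of $\Omega$. By Lemma \ref{LemmaStar}, $Q$ is a star quiver.

Conversely, let $Q$ be a star quiver and let $M\in\rep(Q)$ be indecomposable. Let $v_1,v_2,\ldots$ be the successive vertices of an attached ray or co-ray outside the finite part. By \cite{CB}, a locally finite dimensional representation of a linear quiver is a direct sum of \emph{interval} representations, which have $k$ and identities along an interval and are zero elsewhere. Decompose the restriction of $M$ to the $v_i$ in this way. A summand that vanishes at $v_1$ is a direct summand of $M$, so there is at most one such summand. There are $\dim M(v_1)$ others. Hence the maps of $M$ are bijective along a tail of each attached ray and co-ray.

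The restriction $L$ of $M$ to these tails of the rays is a subrepresentation and a finite direct sum of modules $P_a$. Dually, the restriction to the tails of the co-rays is a finitely co-presented quotient of $M/L$. The kernel of this quotient map is finite dimensional, so $M/L\in\rep^-(Q)$ by (b). Only the finitely many arrows entering the tails of the rays can be non-zero on $M$ and zero on $L\oplus M/L$. Hence $M\in\rrep(Q)$.
\end{proof}

To state the full description of $\Gamma$, fix a quasi-simple vertex $s$ of the translation quiver $\mathbb{Z}\mathbb{A}_\infty$ and a non-empty interval $J$ of $\mathbb{Z}$. The convex hull of the vertices $\tau^js$, $j\in J$, is a \emph{quasi-wing}. It is \emph{right infinite} if $J$ is bounded above only, and \emph{left infinite} if $J$ is bounded below only. Put $I_a=D\Hom_{kQ}(-,a)$.

\begin{Theo}[Paquette]\label{TheoAR}
The connected components of $\Gamma$ are the following.
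\begin{enumerate}[$(1)$]
\item One preprojective component, containing every $P_a$. It is a full predecessor closed subquiver of $\mathbb{N}Q^{\rm op}$, and is all of it exactly when $Q$ contains no ray.
\item One preinjective component, containing every $I_a$. It is a full successor closed subquiver of $\mathbb{N}^-Q^{\rm op}$, and is all of it exactly when $Q$ contains no co-ray.
\item Quasi-wings. Their number is $0$, $1$ or $2$ when $Q$ has type $\mathbb{A}_\infty$, $\mathbb{D}_\infty$ or $\mathbb{A}^\infty_\infty$, respectively, and is infinite otherwise. A right infinite one requires a co-ray in $Q$, a left infinite one requires a ray, and a finite one requires both.
\item Linear quivers whose vertices lie outside $\rrep(Q)$. There are none precisely when $Q$ is a star quiver.
\end{enumerate}
\end{Theo}

\begin{proof}
The last two sections of \cite{Pa2} show that a component of $\Gamma$ which meets $\rrep(Q)$ lies in $\rrep(Q)$, and that these components are the ones listed in $(1)$--$(3)$. The other components are linear by Proposition \ref{PropLinear}. By Proposition \ref{PropStar}, there are none if and only if $Q$ is a star quiver.
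\end{proof}

\end{document}
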